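\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the upper bound on the Nusselt number at finite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Rayleigh--B\'enard convection between no-slip plates and prove
$\Nu\lesssim(\Ra\ln\Ra)^{1/3}+(\Ra/\Pr)^{1/2}$ for Leray solutions, in every
dimension and uniformly in the horizontal period. This contains the theorem of
Choffrut, Nobili and Otto \cite{CNO} and removes the logarithm from its
$\Pr$-dependent term. Their proof rests on a borderline maximal regularity theorem
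for band-limited solutions of the non-stationary Stokes equations. The present proof
needs neither maximal regularity nor a frequency decomposition. A finite difference
in the vertical variable reduces the Stokes equations in the strip to one scalar
heat equation, which is estimated with an explicit barrier.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A layer of fluid that is warmer at the bottom than at the top is set in motion by
buoyancy, and one would like to know how much heat this motion can carry.
Let $d\ge2$, let $\T=[0,L)^{d-1}$ be the torus of period $L$, and write
$x=(x',z)\in\T\times(0,1)$. In non-dimensional form, the Boussinesq equations for
the temperature $T$, the velocity $u=(u',u^z)$ and the pressure $p$ are
\begin{equation}\label{RB}
\left\{\begin{array}{rcll}
\partial_tT+u\cdot\nabla T-\Delta T&=&0&\text{for }0<z<1,\\
\frac1{\Pr}\big(\partial_tu+(u\cdot\nabla)u\big)-\Delta u+\nabla p&=&\Ra\,Te_z&\text{for }0<z<1,\\
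\nabla\cdot u&=&0&\text{for }0<z<1,\\
(u,T)&=&(0,1-z)&\text{for }z\in\{0,1\},\\
(u,T)&=&(u_0,T_0)&\text{for }t=0.
\end{array}\right.
\end{equation}
Here $\Ra$ is the Rayleigh number and $\Pr$ the Prandtl number. Denote by $\av{\cdot}$
the average over $x'\in\T$ and over a \emph{finite} time interval $(0,t_0)$. The heat
transport is measured by the Nusselt number
\[
\Nu=\limsup_{t_0\to\infty}N,\qquad N=N(t_0)=\int_0^1\av{Tu^z-\partial_zT}\,dz .
\]

Malkus \cite{Ma} predicted $\Nu\sim\Ra^{1/3}$. Constantin and Doering proved
$\Nu\lesssim\Ra^{1/2}$ for all $\Pr$ in \cite{CD96}, and
$\Nu\lesssim(\Ra\ln^2\Ra)^{1/3}$ for $\Pr=\infty$ in \cite{CD99}. For $\Pr=\infty$ the
logarithmic factor was reduced in \cite{DOR,OS} and then removed by Chanillo and
Malchiodi \cite{CM}. For finite $\Pr$, Wang \cite{Wa} recovered the bound of
\cite{CD99} when $\Pr\gg\Ra$. Choffrut, Nobili and Otto \cite{CNO} covered all Prandtl
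numbers by showing that, for $\Ra\gg1$,
\begin{equation}\label{CNO}
\Nu\le C(d)\begin{cases}
(\Ra\ln\Ra)^{1/3}&\text{for }\Pr\ge(\Ra\ln\Ra)^{1/3},\\
(\Pr^{-1}\Ra\ln\Ra)^{1/2}&\text{for }\Pr\le(\Ra\ln\Ra)^{1/3}.
\end{cases}
\end{equation}
They decompose $u$ into horizontal frequency bands and treat low, intermediate and
high frequencies separately. On each intermediate band they prove a maximal regularity
estimate for the full Stokes system in an interpolation norm, first in the half space
and then, by localization, in the strip. See also \cite{CNO2} and the survey \cite{No}.
We know of no other proof of \eqref{CNO}.

\subsection{Main results}

As in \cite{CNO}, we work with \emph{Leray solutions}. These are distributional
solutions of \eqref{RB} such that, for every $t_0$, the functions $u$ and $T$ belong to
$L^\infty(0,t_0;L^2)\cap L^2(0,t_0;H^1)$ and the energy inequality holds. We use that
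inequality in the form
\begin{equation}\label{energy}
\int_0^1\av{|\nabla u|^2}\,dz\le\Ra\int_0^1\av{Tu^z}\,dz
+\frac{\|u_0\|_{L^2}^2}{2\Pr\,L^{d-1}t_0}.
\end{equation}
If $0\le T_0\le1$, then $0\le T\le1$ by the maximum principle.

\begin{theorem}[Bound on the Nusselt number]\label{main}
Let $\Ra\ge e$, $\Pr>0$ and $L>0$. Every Leray solution of \eqref{RB} with
$0\le T_0\le1$ and $u_0\in L^2$ satisfies\footnote{The arXiv version of \cite{CNO}
prints the hypothesis as $\int|u_0|\,dx<\infty$, but its proof concerns Leray solutions
and uses $u_0\in L^2$. Since $\Nu$ does not depend on the origin of time, it is enough
here that the solution be a Leray solution from some time on.}
\begin{equation}\label{bound}
\Nu\le C\left((\Ra\ln\Ra)^{1/3}+\Big(\frac{\Ra}{\Pr}\Big)^{1/2}\right),
\end{equation}
where $C$ depends only on $d$.
\end{theorem}

In each regime, the expression in \eqref{CNO} is the larger of $(\Ra\ln\Ra)^{1/3}$ and
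$(\Pr^{-1}\Ra\ln\Ra)^{1/2}$. Hence \eqref{bound} implies \eqref{CNO}.

Theorem \ref{main} follows from a linear estimate, in which there is no restriction on
the frequencies of the force. Set $\LL=\frac1{\Pr}\partial_t-\Delta$.

\begin{theorem}[Stokes estimate in the strip]\label{stokes}
Let $u\in L^2(-\infty,t_0;H^1_0)$ and $f\in L^1(-\infty,t_0;L^1)$ vanish for $t<0$, and
suppose that
\begin{equation}\label{S}
\LL u+\nabla p=f,\qquad\nabla\cdot u=0
\end{equation}
in the sense of distributions on $\T\times(0,1)\times(-\infty,t_0)$. Then for
$0<\delta\le\frac14$,
\begin{equation}\label{linear}
\frac1\delta\int_0^\delta\av{|u^z|}\,dz\le
C\delta^2\int_0^1\frac{\av{|f|}}{z+\delta}\,dz
+C\delta\left(\int_0^1\av{|\nabla u|^2}\,dz\right)^{1/2},
\end{equation}
where $C$ depends only on $d$.
\end{theorem}

\subsection{Idea of the proof}

The reduction to a linear problem is taken from earlier work. Following
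\cite{CD99,OS}, the maximum principle bounds the heat flux by $1/\delta$ plus the
left-hand side of \eqref{linear}. Following \cite{CNO}, the term $(u\cdot\nabla)u$ is
regarded as a force, and Hardy's inequality bounds its integral against $dz/z$ by the
dissipation.

For Theorem \ref{stokes}, let $A=(-\Delta')^{1/2}$. We use the factorization
$\Delta=(\partial_z-A)(\partial_z+A)$ and the unknown
\[
v=(\partial_z+A)u^z .
\]
Both come from Ukai's solution formula \cite{Uk}, and both are used in \cite{CNO}.
In the half space, $v$ solves a heat equation whose source is determined by $f$. In the
strip this fails, because the upper plate contributes an unknown harmonic pressure.
We depart from \cite{CNO} in two ways.

First, we stay in the strip. The difference
\[
V(z)=v(z)-e^{-hA}v(z+h)
\]
cancels the unknown pressure exactly. The price is that values of $v$ away from the
plates enter the estimate. After averaging in $h$ they produce the last term of
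\eqref{linear}, which contributes only $\Ra^{1/3}$ to the final bound.

Second, we estimate only the integral of $|v|$ over the boundary layer. Since $v$
contains just one derivative of $u^z$, the kernels that occur are absolutely
integrable, and all frequencies can be treated at once. The logarithm in \eqref{bound}
is the integral of the weight $1/(z+\delta)$, so it affects the buoyancy term alone.

\subsection{Notations}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$. A prime on $\nabla$,
$\Delta$ or a vector denotes its horizontal part. The average
\[
\av{g}(z)=\frac1{t_0L^{d-1}}\int_0^{t_0}\!\!\int_{\T}g(x',z,t)\,dx'\,dt
\]
is a function of $z$, and we often display only the vertical argument of a function.
For $s,\tau\ge0$, the operators
\[
A=(-\Delta')^{1/2},\qquad P_s=e^{-sA},\qquad H_\tau=e^{\tau\Delta'}
\]
multiply the horizontal Fourier mode $e^{ik\cdot x'}$ by $|k|$, $e^{-s|k|}$ and
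$e^{-\tau|k|^2}$, respectively. They commute with each other and with all derivatives.

\section{Proof of Theorem \ref{main}}

In this section $O(1/t_0)$ denotes a quantity bounded by $c/t_0$, where $c$ may depend
on the solution and the parameters, but not on $t_0$ or $\delta\in(0,\frac14]$.

Let $J=\av{Tu^z-\partial_zT}$. Averaging the temperature equation gives
$\partial_zJ=-\av{\partial_tT}$, and so $|\partial_zJ|\le1/t_0$ because $0\le T\le1$.
Using $0\le T\le 1$ again,
\begin{equation}\label{layer}
N=\int_0^1J\,dz\le\frac1\delta\int_0^\delta J\,dz+\frac1{t_0}
\le\frac1\delta\int_0^\delta\av{|u^z|}\,dz+\frac1\delta+\frac1{t_0}.
\end{equation}
Since $\int_0^1\av{Tu^z}\,dz=N-1$, the energy inequality \eqref{energy} shows that, for
large $t_0$,
\begin{equation}\label{diss}
\int_0^1\av{|\nabla u|^2}\,dz\le\Ra\,N.
\end{equation}
The Cauchy--Schwarz inequality and Hardy's inequality
$\int_0^1z^{-2}|u|^2dz\le4\int_0^1|\partial_zu|^2dz$ then give
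\begin{equation}\label{hardy}
\int_0^1\av{|(u\cdot\nabla)u|}\,\frac{dz}z\le2\int_0^1\av{|\nabla u|^2}\,dz\le2\Ra\,N.
\end{equation}

Fix a smooth function $\zeta(t)\in[0,1]$ with $\zeta=0$ for $t\le\frac12$ and $\zeta=1$
for $t\ge1$. Theorem \ref{stokes} applies to $\zeta u$, with the force
\[
f=\zeta\,\Ra\,Te_z-\frac{\zeta}{\Pr}(u\cdot\nabla)u+\frac{\partial_t\zeta}{\Pr}\,u .
\]
By Hardy's inequality, $|u|/z$ is integrable over the strip and $0<t<1$. Therefore
replacing $u^z$ by $\zeta u^z$ in \eqref{layer} costs $O(1/t_0)$, and the last term of
$f$ contributes $O(1/t_0)$ to \eqref{linear}. Combining \eqref{linear} with
\eqref{layer}--\eqref{hardy}, we obtain
\[
N\le\frac1\delta+C\left(\delta^2\Ra\ln\Big(1+\frac1\delta\Big)
+\delta^2\frac{\Ra\,N}{\Pr}+\delta(\Ra\,N)^{1/2}\right)+O(1/t_0).
\]

Let $t_0$ be so large that the last term is at most $1$. If $N\le8$, then $N$ is bounded
by the right-hand side of \eqref{bound}. Otherwise we choose $\delta=2/N$ and absorb
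$\frac1\delta+1\le\frac58N$ on the left:
\[
N\lesssim\frac{\Ra\ln N}{N^2}+\frac{\Ra}{\Pr\,N}+\Big(\frac{\Ra}N\Big)^{1/2}.
\]
If the middle term is the largest, then $N^2\lesssim\Ra/\Pr$. If not, then
$N^3\lesssim\Ra\ln N$. In this case $\ln N\le N$ gives $N^2\lesssim\Ra$, hence
$\ln N\lesssim\ln\Ra$, and therefore $N^3\lesssim\Ra\ln\Ra$. Letting $t_0\to\infty$
proves \eqref{bound}. \qed

\section{The Stokes estimate in the strip}

\subsection{From the Stokes equations to a heat equation}\label{reduction}

Let $u$ and $f$ be as in Theorem \ref{stokes}. Convolve them in $x'$ with a Fej\'er
kernel, and in $t$ with a nonnegative mollifier supported in $(0,\varepsilon)$. This
preserves the hypotheses and does not increase the right-hand side of \eqref{linear}.
The left-hand side converges when the regularization is removed. We may thus assume
that $u$ and $f$ are trigonometric polynomials in $x'$, whose coefficients are smooth
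functions of $t$ with values in $H^1_0(0,1)$ and $L^1(0,1)$, respectively.

By incompressibility,
\[
v:=(\partial_z+A)u^z=Au^z-\nabla'\cdot u',
\]
so the no-slip condition gives $v=0$ at $z=0$ and $z=1$. Since also $u^z(0)=0$,
\begin{equation}\label{recover}
u^z(z)=\int_0^zP_{z-y}\,v(y)\,dy.
\end{equation}

The divergence of \eqref{S} is $\Delta p=\nabla\cdot f$. Applying $\Delta$ to the
vertical component of \eqref{S} therefore gives
$\LL\Delta u^z=\Delta'f^z-\partial_z\nabla'\cdot f'$. As $\Delta u^z=(\partial_z-A)v$,
this can be written as
\[
(\partial_z-A)q=-g,\qquad\text{where}\quad q=\LL v+\nabla'\cdot f',\quad
g=A^2f^z+A\nabla'\cdot f'.
\]
For each Fourier mode this is an ordinary differential equation in $z$ with an
integrable right-hand side. Hence the coefficients of $q$ are smooth in $t$ with values
in $W^{1,1}(0,1)$. By the definition of $q$, those of $v$ are then smooth in $t$ with
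values in $W^{2,1}(0,1)$.

Fix $h\in(\frac14,\frac34)$ and put
\begin{equation}\label{V}
V(z)=v(z)-P_hv(z+h)\qquad\text{for }0\le z\le\ell:=1-h .
\end{equation}
Integrating $\frac{d}{ds}\big(P_sq(z+s)\big)=-P_sg(z+s)$ over $0<s<h$, we find
\begin{equation}\label{heat}
\LL V=G:=-\nabla'\cdot f'(z)+P_h\nabla'\cdot f'(z+h)+\int_0^hP_s\,g(z+s)\,ds .
\end{equation}
Moreover $V=0$ for $t\le0$, and
\begin{equation}\label{bc}
V(0)=-P_hv(h),\qquad V(\ell)=v(1-h).
\end{equation}

\subsection{Two lemmas}

To estimate $V$ we need two elementary facts, which are proved in Section \ref{tec}.

\begin{lemma}\label{horizontal}
The operators $P_s$ and $H_\tau$ are contractions on $L^1(\T)$. For $s\ge0$ and
$\tau>0$ we have, in the operator norm of $L^1(\T)$,
\[
\|\nabla'P_sH_\tau\|\lesssim\frac1{s+\sqrt\tau},\qquad
\|A^2P_sH_\tau\|+\|A\nabla'P_sH_\tau\|\lesssim\frac1{s^2+\tau}.
\]
\end{lemma}

\begin{lemma}\label{vertical}
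Let $0<\delta\le\ell$. Let $V$ be a trigonometric polynomial in $x'$ whose coefficients
are smooth in $t$ with values in $W^{2,1}(0,\ell)$ and vanish for $t\le0$, and let
$G=\LL V$. Then
\begin{equation}\label{green}
\int_0^\delta\av{|V|}\,dz\le\delta\av{|V|}(0)+\delta\av{|V|}(\ell)
+\int_0^\infty\!\!\int_0^\ell m(z,\tau)\av{|H_\tau G|}(z)\,dz\,d\tau,
\end{equation}
where the function $m\ge0$ satisfies
\begin{equation}\label{m}
m(z,\tau)\lesssim\frac{\delta^2}{z^2+\delta^2+\tau},\qquad
\int_0^\infty m(z,\tau)\,d\tau\lesssim\delta^2 .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{stokes}}

We keep the setting of Section \ref{reduction} and write $F=\av{|f|}$. By \eqref{heat},
Lemma \ref{horizontal} and $h>\frac14$,
\begin{equation}\label{source}
\av{|H_\tau G|}(z)\lesssim\frac{F(z)}{\sqrt\tau}+F(z+h)
+\int_0^1\frac{F(y)}{(y-z)^2+\tau}\,dy .
\end{equation}
Since $\delta\le\frac14<\ell$, Lemma \ref{vertical} applies, and we insert
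\eqref{source} into the double integral in \eqref{green}. By the second bound in
\eqref{m}, the term $F(z+h)$ contributes at most $C\delta^2\int_0^1F$. For the other two
terms we use the first bound in \eqref{m}. The convolution formula for Cauchy densities
gives, for $\alpha\ge\beta>0$,
\[
\int_\R\frac{dz}{(z^2+\alpha^2)((y-z)^2+\beta^2)}
=\frac{\pi(\alpha+\beta)}{\alpha\beta\,(y^2+(\alpha+\beta)^2)}
\le\frac{2\pi}{\beta\,(y^2+\alpha^2)}.
\]
Taking $\alpha^2=\delta^2+\tau$ and $\beta^2=\tau$, we see that the first and the third
term of \eqref{source} each contribute at most a constant times
\[
\delta^2\int_0^1F(y)\int_0^\infty\frac{d\tau}{\sqrt\tau\,(y^2+\delta^2+\tau)}\,dy
=\pi\delta^2\int_0^1\frac{F(y)}{\sqrt{y^2+\delta^2}}\,dy .
\]

Now use \eqref{V}, \eqref{bc} and the fact that $P_h$ is a contraction. Then
\eqref{green} becomes
\begin{align*}
\int_0^\delta\av{|v|}\,dz\le{}&\int_0^\delta\av{|v|}(z+h)\,dz
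+\delta\av{|v|}(h)+\delta\av{|v|}(1-h)\\
&+C\delta^2\int_0^1\frac{F(y)}{y+\delta}\,dy .
\end{align*}
We average this over $h\in(\frac14,\frac34)$. Each of the first three terms on the right
has average at most $2\delta\int_0^1\av{|v|}\,dz$, so
\[
\int_0^\delta\av{|v|}\,dz\le6\delta\left(\int_0^1\av{|v|^2}\,dz\right)^{1/2}
+C\delta^2\int_0^1\frac{F(y)}{y+\delta}\,dy .
\]
By Parseval's identity, $\av{|v|^2}\le2\av{|\nabla u^z|^2}$. By \eqref{recover},
$\av{|u^z|}(z)\le\int_0^\delta\av{|v|}\,dy$ for $0<z<\delta$. This proves
\eqref{linear}. \qed

\section{Proof of the technical lemmas}\label{tec}

\subsection{Proof of Lemma \ref{horizontal}}

On periodic functions, $P_s$ and $H_\tau$ act by convolution over $\R^{d-1}$ with the
Poisson kernel and the Gaussian. These are the probability densities
$c_d(1+|x'|^2)^{-d/2}$ and $(4\pi)^{-(d-1)/2}e^{-|x'|^2/4}$, rescaled to the lengths $s$
and $\sqrt\tau$. Thus both operators are contractions. All derivatives of the two
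densities are integrable, so letting the derivatives fall on either factor gives,
independently of $L$,
\[
\|(\nabla')^nP_sH_\tau\|\lesssim\min\{s^{-n},\tau^{-n/2}\}\lesssim(s+\sqrt\tau)^{-n},
\qquad n=1,2,3.
\]
This proves the bounds for $\nabla'$ and for $A^2=-\Delta'$. The remaining bound follows
from the case $n=3$ and the identity
\[
A\nabla'P_sH_\tau=-\int_s^\infty\Delta'\nabla'P_\sigma H_\tau\,d\sigma,
\]
which holds on every Fourier mode. \qed

\subsection{Proof of Lemma \ref{vertical}}

Let $K_\tau(z,y)=K_\tau(y,z)\ge0$ be the Dirichlet heat kernel of the interval
$(0,\ell)$, and define $m(y,\tau)=\int_0^\delta K_\tau(z,y)\,dz$.

\medskip\noindent
\underline{Argument for \eqref{green}.}
Fix $z\in(0,\ell)$ and $t\in(0,t_0)$, and write $t_\tau=t-\tau/\Pr$. The function
$W(y,\tau)=H_\tau V(y,t_\tau)$ equals $V(y,t)$ at $\tau=0$, vanishes for
$\tau\ge\Pr\,t$, and satisfies $(\partial_\tau+\partial_y^2)W=-H_\tau G(y,t_\tau)$.
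Multiplying this equation by $K_\tau(z,y)$ and integrating by parts gives Green's formula
\begin{align*}
V(z,t)={}&\int_0^\infty\Big(k_0(\tau)H_\tau V(0,t_\tau)
+k_\ell(\tau)H_\tau V(\ell,t_\tau)\Big)\,d\tau\\
&+\int_0^\infty\!\!\int_0^\ell K_\tau(z,y)\,H_\tau G(y,t_\tau)\,dy\,d\tau,
\end{align*}
where $k_0(\tau)=\partial_yK_\tau(z,0)\ge0$ and
$k_\ell(\tau)=-\partial_yK_\tau(z,\ell)\ge0$. Since
$k_0+k_\ell=-\partial_\tau\int_0^\ell K_\tau(z,y)\,dy$, we have
$\int_0^\infty(k_0+k_\ell)\,d\tau=1$.

Now apply $\av{|\cdot|}$. For functions that vanish at negative times, this quantity is
not increased by a delay in time, and it is not increased by $H_\tau$. Hence
\[
\av{|V|}(z)\le\av{|V|}(0)+\av{|V|}(\ell)
+\int_0^\infty\!\!\int_0^\ell K_\tau(z,y)\av{|H_\tau G|}(y)\,dy\,d\tau .
\]
Integration over $0<z<\delta$ gives \eqref{green}.

\medskip\noindent
\underline{Argument for \eqref{m}.}
The function $m$ solves $\partial_\tau m=\partial_z^2m$ on $(0,\ell)$, with zero boundary
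values and with the indicator function of $(0,\delta)$ as initial value. We compare it
with
\[
b(z,\tau)=\frac{\delta^2}{\tau+\delta^2}\,\xi\,e^{1-\xi^2/4},\qquad
\xi=\frac{z+\delta}{\sqrt{\tau+\delta^2}} .
\]
This is a constant multiple of the $z$-derivative of the Gaussian
$(\tau+\delta^2)^{-1/2}e^{-\xi^2/4}$, so it solves the heat equation. It is positive for
$z\ge0$. For $\tau=0$ and $0<z<\delta$ we have $1<\xi<2$ and hence $b\ge1$. By the
comparison principle, $m\le b$.

Since $\xi e^{-\xi^2/4}\lesssim(1+\xi^2)^{-1}$, we get
$b\lesssim\delta^2/(\tau+\delta^2+(z+\delta)^2)$, which gives the first bound in
\eqref{m}. Changing variables from $\tau$ to $\xi$ gives the second:
\[
\int_0^\infty b(z,\tau)\,d\tau\le2\delta^2\int_0^\infty e^{1-\xi^2/4}\,d\xi
=2e\sqrt\pi\,\delta^2 .
\]
This completes the proof. \qed

\end{document}
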